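\documentclass[leqno,12pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\theoremstyle{plain}
\newtheorem{satz}{Theorem}[section]
\newtheorem{kor}[satz]{Corollary}
\newtheorem{lem}[satz]{Lemma}
\newtheorem{pro}[satz]{Proposition}

\newcommand{\HH}{{\mathcal H}}
\newcommand{\dd}{{\mathfrak d}}
\newcommand{\Fq}{{\mathbb F}_q}
\newcommand{\Qp}{{\mathbb Q}_p}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\Hom}{{\rm Hom}}
\newcommand{\pf}{\noindent{\sc Proof:} }
\newcommand{\epf}{\hfill$\Box$\medskip}
\newcommand{\df}{\medskip\noindent{\bf Definition:} }
\newcommand{\rem}{\medskip\noindent{\bf Remark:} }

\begin{document}

\begin{center}{\bf Full faithfulness of functors from pro-$p$ Iwahori-Hecke modules to $(\varphi,\Gamma)$-modules}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract} Let $F$ be a finite extension of $\Qp$, let $G$ be a split reductive group over $F$, let $\HH$ be its pro-$p$ Iwahori-Hecke algebra over a finite field of characteristic $p$. For $F=\Qp$ and classical $G$, Grosse-Kl\"onne matched standard supersingular $\HH$-modules with symmetric \'etale $(\varphi^r,\Gamma)$-modules by means of an exact functor. We extend the functor and the matching to every $F$ and every root system, including $E_8$, $F_4$ and $G_2$. We determine the morphisms between the images of arbitrary supersingular modules, as well as their subobjects, and obtain a necessary and sufficient condition for full faithfulness. Over $\Qp$ this condition also applies to $p$-power torsion coefficients. Finally, the category of all finite dimensional $\HH$-modules has a rank preserving, exact and fully faithful embedding into $(\varphi^r,\Gamma)$-modules, with one $r$ for all large coefficient fields, if and only if the centre of $G$ has dimension at most one.
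\end{abstract}

\tableofcontents

\section{Introduction}

Let $F$ be a finite extension of $\Qp$ with residue field $\Fq$, let $k$ be a finite field containing $\Fq$. Let $G$ be a split connected reductive group over $F$, not a torus, with centre $Z$ and algebraic fundamental group $\pi_1(G)$. Let $\HH$ be its pro-$p$ Iwahori-Hecke $k$-algebra. Modules over $\HH$ and its subalgebras are always finite dimensional.

For $F=\Qp$, Grosse-Kl\"onne \cite{dfun} attached to a semiinfinite gallery $C^{(\bullet)}$, a period $\phi$ of length $r$ and a compatible cocharacter $\tau$ an exact functor $M\mapsto{\bf D}(\Theta_*{\mathcal V}_M)$ with values in \'etale $(\varphi^r,\Gamma)$-modules. The main result of \cite{ihg2} matches, for the classical groups, standard supersingular modules with symmetric $(\varphi^r,\Gamma)$-modules; for ${\rm SL}_{d+1}$ see \cite{koz}. This result concerns isomorphism classes only. It also leaves out $E_8$, $F_4$ and $G_2$, because $\tau$ has to be minuscule. For ${\rm GL}_{d+1}(F)$, an exact, dimension preserving and fully faithful functor from supersingular modules to Galois representations was later constructed in \cite{gk3}, where the question of other groups is raised. Our purpose is to treat all root systems and all $F$ at the level of categories.

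We replace $(C^{(\bullet)},\phi,\tau)$ by a datum $\dd$ consisting of a cocharacter $\tau$, an element $\omega$ of length zero, and a path of $r$ steps from $\tau$ to $\omega\tau$, each step subtracting an affine simple coroot. It defines an explicit matrix $A_\dd\in\HH[t]$, and $M((t))$ with Frobenius $A_\dd^{-1}\varphi^r$ is a Lubin-Tate $(\varphi^r,\Gamma)$-module $D_\dd(M)$ for every supersingular $M$. If $\dd$ comes from a gallery and $F=\Qp$, then ${\bf D}(\Theta_*{\mathcal V}_M)$ is the Tate dual of $D_\dd(M)$. We need a condition on $\dd$ which we call completeness. It holds for all the data of \cite{ihg2}, and complete data exist for every root system.

Our main result is Theorem \ref{main}. {\it For complete $\dd$, the morphisms $D_\dd(M)\to D_\dd(M')$ are exactly the maps $M\to M'$ which are linear over an explicit subalgebra $\HH_\dd$ of $\HH$, and the subobjects of $D_\dd(M)$ correspond to the $\HH_\dd$-submodules of $M$. The functor is fully faithful on supersingular $\HH$-modules if and only if $\omega$ generates $\pi_1(G)$ and $\tau$ generates $\pi_1(G)/(q-1)$.} For the period $\phi=\tau(p)$ this says that the minuscule representation of the dual group with highest weight $\tau$ is faithful. Over $\Qp$ the same criterion holds for the functor of \cite{dfun} on supersingular modules with $p$-power torsion coefficients (Theorem \ref{geom}). If $\pi_1(G)$ is cyclic and $G$ has no direct factor ${\rm Sp}_{2d}$, we also get a fully faithful functor to representations of ${\rm Gal}(\overline F/F)$ which preserves irreducibility (Corollary \ref{galois}). The matching with symmetric modules holds in every type, with a uniform definition of symmetry and with $r$ the dual Coxeter number (Theorem \ref{symm}). In types $B$ and $D$ it amends the statements of \cite{ihg2}.

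One would like to drop both supersingularity and the condition on $\pi_1(G)$. This cannot be done for the functor of \cite{dfun}, which kills the trivial character. It can be done after inserting further factors into $A_\dd$, and Theorem \ref{all} gives the exact range. {\it The category of all $\HH$-modules admits an exact, rank preserving and fully faithful functor to \'etale $(\varphi^r,\Gamma)$-modules, for a fixed $r$ and all large $k$, if and only if $\dim Z\le1$.} The additional factors are not canonical, and we give no bound for $r$ in this theorem. We also do not describe the full essential images, nor do we produce Galois representations with values in the dual group.

The idea of replacing the building by explicit formulae over the Lubin-Tate tower is taken from \cite{gk3}. Constructing a $\Gamma$-action by successive approximation is a method from the theory of Wach modules, see \cite{wach}, \cite{cl}. Our use of the braid relations follows the known computation of extensions between characters, see \cite{abe}. The closed paths through minuscule coweights are loops in the numbers game, see \cite{gss}, \cite{bkr}.

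In section 2 we attach $(\varphi^r,\Gamma)$-modules to matrices over an arbitrary algebra and compute the morphisms between them. Section 3 introduces the data $\dd$ and the functors $D_\dd$. Section 4 contains the results on supersingular modules, section 5 those on arbitrary modules. The appendix constructs a Laurent series needed in section 5.

\section{$(\varphi^r,\Gamma)$-modules}

Let ${\mathcal O}$ be the ring of integers of $F$, let $\pi$ be a uniformizer, and put $\Gamma={\mathcal O}^\times\supset\Fq^\times$. We use the Lubin-Tate group with $[\pi](t)=\pi t+t^q$. For a $k$-vector space $V$ we let $\varphi$ and $\gamma\in\Gamma$ act on $V((t))$ by the substitutions $t\mapsto t^q$ and $t\mapsto[\gamma](t)$. An element $x\in\Fq^\times$ acts by $t\mapsto xt$. Since these commute with $\Gamma$, we have
\begin{gather}\gamma(t)\in\overline\gamma t+t^q\Fq[[t]].\label{lt}\end{gather}
We write $v$ for the $t$-adic valuation, and $f\equiv f'$ if $v(f-f')\ge1$. An \'etale $(\varphi^r,\Gamma)$-module is a finite dimensional $k((t))$-vector space with commuting continuous semilinear actions of $\varphi^r$ and $\Gamma$, the matrix of $\varphi^r$ being invertible. For $r=1$ these form a category equivalent to that of continuous finite dimensional representations of ${\rm Gal}(\overline F/F)$ over $k$, see \cite{kr}, \cite{sch}.

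\df Let $H$ be a $k$-algebra. A {\it type} is a homomorphism $\mu:\Fq^\times\to H^\times$, which we inflate to $\Gamma$. A {\it link} of length $r\ge1$ from $\mu$ to $\mu'$ is an element $A\in H[[t]]$, invertible in $H((t))$, such that
\begin{gather}t^{q^r-1}A^{-1}\in H[[t]],\label{height}\\
A^{-1}\mu'(\gamma)\gamma(A)\equiv\mu(\gamma)\quad\mbox{ for all }\gamma\in\Gamma.\label{equiv}\end{gather}
If $\mu=\mu'$ we call it a {\it loop} at $\mu$. If $B$ is a link of length $r'$ from $\mu'$ to $\mu''$ we put $B\star A=\varphi^r(B)A$. For finite dimensional $H$-modules $M$, $M'$ and $g,g'\in\Hom_k(M,M')$ we write $A[g]=g'$ if $A^{-1}gA\equiv g'$.

\begin{lem}\label{comp} $B\star A$ is a link of length $r+r'$ from $\mu$ to $\mu''$. We have $(B\star A)[g]=g''$ if and only if there is some $g'$ with $B[g]=g'$ and $A[g']=g''$.
\end{lem}

\pf Condition (\ref{height}) for $B\star A$ is clear. By (\ref{height}) the maps $f\mapsto A^{-1}\varphi^r(f)\gamma(A)$ respect the relation $\equiv$. This gives (\ref{equiv}) for $B\star A$. It also gives the second assertion, once we know that $f=B^{-1}gB$ has no pole if $A^{-1}\varphi^r(f)A$ has none. But in that case $q^rv(f)\ge1-q^r$, so $v(f)\ge0$.\epf

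Let $A$ be a loop of length $r$ at $\mu$, and let $A^{(n)}$ be its $n$-fold $\star$-power. For an $H$-module $M$ we endow $D_A(M)=M((t))$ with the operator $\varphi^r_D=A^{-1}\circ\varphi^r$.

\begin{pro}\label{hom} Suppose that $A(0)$ acts nilpotently on $M$ and on $M'$.

(a) There is a unique semilinear $\Gamma$-action on $D_A(M)$ which commutes with $\varphi^r_D$, preserves $M[[t]]$ and induces $\mu$ modulo $t$. It makes $D_A$ an exact functor to \'etale $(\varphi^r,\Gamma)$-modules.

(b) Every morphism of $\varphi^r$-modules $f:D_A(M)\to D_A(M')$ belongs to $\Hom_k(M,M')[[t]]$, and $f\mapsto f(0)$ is a bijection onto the set of all $g$ with $A[g]=g$. The morphism $f$ commutes with $\Gamma$ if and only if $f(0)$ commutes with $\mu$.
\end{pro}

\pf For $f\in\Hom_k(M,M')((t))$ put $\Sigma_\gamma(f)=A^{-1}\varphi^r(f)\gamma(A)$. The semilinear map $f\circ\gamma$ commutes with $\varphi^r_D$ if and only if $\Sigma_\gamma(f)=f$. Choose $n$ such that $A(0)^n$ kills $M\oplus M'$, and put $Q=q^{nr}$. We have $\Sigma_\gamma^n(f)=(A^{(n)})^{-1}\varphi^{nr}(f)\gamma(A^{(n)})$, and $A^{(n)}\equiv0$ on $M\oplus M'$. Therefore
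$$|v(\Sigma_\gamma^n(f))-Qv(f)|\le Q-2\qquad\mbox{ for }f\ne0.$$
Thus a nonzero fixed point of $\Sigma_\gamma$ has valuation $0$, and $\Sigma_\gamma^n$ strictly increases the valuation if it is positive. Consequently, if $g\in\Hom_k(M,M')$ satisfies $\Sigma_\gamma(g)\equiv g$, then $\lim_i\Sigma_\gamma^i(g)$ exists and is the unique fixed point with constant term $g$.

For $\gamma=1$ this is the first part of (b). For $M=M'$ and $g=\mu(\gamma)$ it defines, by (\ref{equiv}), the operator of $\gamma$. The group law follows from uniqueness, and the action is continuous since the convergence is uniform in $\gamma$. If $f$ is a morphism of $\varphi^r$-modules, then $f\gamma-\gamma f$ is $\gamma$-semilinear and commutes with $\varphi^r_D$, so it vanishes if and only if it vanishes modulo $t$. This completes (b). In particular $H$-linear maps induce morphisms, which completes (a).\epf

For an \'etale $(\varphi^r,\Gamma)$-module $D$, the sum $\widetilde D=\bigoplus_{i=0}^{r-1}(\varphi^i)^*D$ is an \'etale $(\varphi,\Gamma)$-module, with $\varphi$ permuting the summands cyclically. The functor $D\mapsto\widetilde D$ is exact and left adjoint to restriction. In general it is not full, but a twist repairs this.

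\begin{lem}\label{induce} Put $h=q^r-1$ and regard $A'=t^{2h}A$ as a loop of length $r'=2r+4$. For all $M$, $M'$ and $0<i<r'$ there is no nonzero morphism $D_{A'}(M)\to(\varphi^i)^*D_{A'}(M')$. Hence
$$\Hom(\widetilde D_{A'}(M),\widetilde D_{A'}(M'))=\Hom(D_{A'}(M),D_{A'}(M')).$$
\end{lem}

\pf The functor $\varphi^*$ is an autoequivalence with $(\varphi^{r'})^*\cong{\rm id}$. So we may assume $0<i\le r+2$, provided we consider morphisms in both directions. A morphism $f\ne0$ from $D_{A'}(M)$ to $(\varphi^i)^*D_{A'}(M')$ satisfies $t^{2h(q^i-1)}\varphi^i(A)f=\varphi^{r'}(f)A$. Multiplication by $A$ raises valuations by an amount between $0$ and $h$, so
$$0<h(2q^i-3)\le(q^{r'}-1)v(f)\le h(3q^i-2)<q^{r'}-1.$$
This is impossible. In the opposite direction one gets the same inequalities for $-v(f)$. The last assertion follows by adjunction.\epf

\begin{lem}\label{dev} Let ${\mathcal F}$ be an exact functor between abelian categories, all objects of the source having finite length. If ${\mathcal F}$ is bijective on $\Hom$ and injective on ${\rm Ext}^1$ for all pairs of simple objects, then it is fully faithful.
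\end{lem}

\pf Both properties extend to all pairs of objects by induction on the length of the second argument, and then of the first, using the five lemma in the six term exact sequences for $\Hom$ and ${\rm Ext}^1$.\epf

\section{Paths of cocharacters and the functor $D$}

\subsection{The Hecke algebra and its supersingular modules}\label{hecke}

Fix a maximal split torus $T$ with maximal compact subgroup $T_0$, cocharacter lattice $X_*$, root system $\Phi$, coroot lattice $Q^\vee$ and Weyl group $W$. Thus $\pi_1(G)=X_*/Q^\vee$. Fix a positive system in $\Phi$, with corresponding chamber $C$ and pro-$p$ Iwahori subgroup $I_0$ as in \cite{ihg2}. Let $S$ be the set of reflections in the walls of $C$. The associated roots $\alpha_s$ are the simple roots and the negatives of the highest roots. If $\Phi$ is irreducible, with highest root $\theta=-\alpha_{s_0}$, then the relations between the $\alpha_s^\vee$ are the multiples of a single one, $\sum_sa_s\alpha_s^\vee=0$, with $a_{s_0}=1$ and all $a_s>0$. The sum $h^\vee=\sum_sa_s$ is the dual Coxeter number. The elements of length zero in $N(T)/T_0$ form a group $\Omega\cong\pi_1(G)$. It permutes $S$, and it acts on $X_*$ through $W$.

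An {\it admissible lift} of $s\in S$ is an element $\dot s=\iota\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$, where $\iota:{\rm SL}_2(F)\to G$ is a homomorphism attached to $\alpha_s$ which maps $\left(\begin{smallmatrix}1&{\mathcal O}\\0&1\end{smallmatrix}\right)$ onto the intersection of $I_0$ with the root group of $\alpha_s$. Two such lifts differ by an element of $\alpha_s^\vee({\mathcal O}^\times)$.

We view $\HH$ as a convolution algebra, with $T_g$ the characteristic function of $I_0gI_0$. (In the conventions of \cite{ihg2} this element is called $T_{g^{-1}}$.) By \cite{vig1}, \cite{vig2} it is spanned by the $T_g$ with $g\in N(T)$, we have $T_gT_{g'}=T_{gg'}$ if the lengths add up, and
$$T_{\dot s}^2=-\epsilon_sT_{\dot s}\quad\mbox{ with the idempotent }\quad\epsilon_s=-\sum_{x\in\Fq^\times}T_{\alpha_s^\vee(x)}.$$
Put $R_{\dot s}=T_{\dot s^{-1}}(1-\epsilon_s)$ and
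$$\epsilon_{s,0}=(1+T_{\dot s})\epsilon_s,\qquad\epsilon_{s,q-1}=-T_{\dot s}\epsilon_s,\qquad\epsilon_{s,a}=-\sum_{x\in\Fq^\times}x^{-a}T_{\alpha_s^\vee(x)}$$
for $0<a<q-1$. The $\epsilon_{s,a}$ with $0\le a\le q-1$ are orthogonal idempotents with sum $1$. They do not depend on $\dot s$, and they commute with $T_h$ for $h\in T_0$. We have $T_{\alpha_s^\vee(x)}=\sum_ax^a\epsilon_{s,a}$ and
\begin{gather}R_{\dot s}^2=0,\quad R_{\dot s}\epsilon_{s,a}=\epsilon_{s,q-1-a}R_{\dot s},\quad R_{\dot s}\epsilon_{s,0}=\epsilon_{s,0}R_{\dot s}=0,\quad T_hR_{\dot s}=R_{\dot s}T_{s(h)}.\label{rel}\end{gather}

Let $\HH^\circ$ be the subalgebra generated by the $T_{\dot s}$ and the $T_{\alpha_s^\vee(x)}$, or equivalently by the $\epsilon_{s,a}$ and the $R_{\dot s}$. The quotient of $G$ by the subgroup generated by the root groups is $\pi_1(G)\otimes F^\times$. This gives a homomorphism
$$\deg:G\longrightarrow\Lambda=\pi_1(G)\otimes F^\times/(1+\pi{\mathcal O})=\pi_1(G)\times(\pi_1(G)\otimes\Fq^\times)$$
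which is trivial on $I_0$, hence a $\Lambda$-grading of $\HH$. The part of degree zero is $\HH^\circ$. Every homogeneous part contains a unit $T_u$, with $u$ of length zero.

For a character $\chi$ of $\HH^\circ$, let $k_s=k_s(\chi)\in[0,q-1]$ be defined by $\chi(\epsilon_{s,k_s})=1$. These numbers determine $\chi$. We call $\chi$ {\it supersingular} if on no irreducible component of $S$ the function $s\mapsto k_s$ is identically $0$ or identically $q-1$. A module over an algebra between $\HH^\circ$ and $\HH$ is {\it supersingular} if all its composition factors over $\HH^\circ$ are supersingular characters. For $\HH$-modules this is the usual notion, by \cite{oll} and \cite{vig3}; compare \cite[Theorem 3.3]{ihg2}.

Let $\HH'_{\rm aff}$ be generated by $\HH^\circ$ and the $T_h$ with $h\in T_0Z$. Its characters correspond bijectively to triples consisting of a character $\lambda$ of $X_*\otimes\Fq^\times$, numbers $k_s\in[0,q-1]$ with $\lambda(\alpha_s^\vee(x))=x^{k_s}$, and a character of $X_*(Z)$, embedded in $Z$ by evaluation at $\pi$ (see \cite[Proposition 2]{vig1}). For supersingular $\chi$ we call $M[\chi]=\HH\otimes_{\HH'_{\rm aff}}\chi$ {\it standard supersingular}. Over $\HH'_{\rm aff}$ it is the direct sum of the conjugates $\chi^u$, where $u$ runs through the finite group $W_\Omega=\Omega/X_*(Z)$.

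\subsection{Periodic paths}\label{paths}

\df Consider a tuple $\dd=(\tau;\dot s_1,\ldots,\dot s_r;\omega)$, where $\tau\in X_*$, the $\dot s_j$ are admissible lifts of elements $s_j\in S$ (repetitions allowed, $r\ge1$), and $\omega\in N(T)$ has length zero. Define $\dot s_j$ for all $j\ge1$ by $\dot s_{j+r}=\omega\dot s_j\omega^{-1}$, and put
$$\tau_0=\tau,\qquad\tau_j=\tau_{j-1}-\alpha_{s_j}^\vee.$$
We call $\dd$ a {\it datum} if $\tau_r=\omega\tau$ and every $s\in S$ occurs among the $s_j$, $j\ge1$. The step $j$ is {\it active} if $\langle\alpha_{s_j},\tau_{j-1}\rangle=1$. The datum is {\it complete} if every $s\in S$ occurs at an active step. We let $\HH_\dd$ be the subalgebra generated by $\HH^\circ$, $T_\omega^{\pm1}$ and the $T_{\tau(x)}$, $x\in\Fq^\times$.\medskip

Suppose that $\Phi$ is irreducible and that $\tau_r=\omega\tau$. If $\omega^m$ acts trivially on $S$, then $\sum_{j=1}^{mr}\alpha_{s_j}^\vee=0$. Hence each $s$ occurs among $s_1,\ldots,s_{mr}$, with multiplicity proportional to $a_s$. In particular, $r$ is a multiple of $h^\vee$ whenever $\omega$ is central.

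The triples $(C^{(\bullet)},\phi,\tau)$ of \cite{ihg2} make sense over any $F$, and they give complete data. Indeed, write $C^{(j)}=w_jC$ with $w_j=\dot s_1\cdots\dot s_j$, and $\phi=w_r\omega$. The root crossed in step $j$ is $w_{j-1}\alpha_{s_j}$. The requirement that it pair to $1$ with $\tau$ for all $j$ means that all steps are active, and then $\tau_j=w_j^{-1}\tau$. The requirement $\phi\tau=\tau$ means $\tau_r=\omega\tau$.

\begin{pro}\label{data} (a) Let $\Phi$ be irreducible, and let $\tau$ be dominant, minuscule and not central. For every $\omega$ there is a complete datum all of whose steps are active. If $\omega$ is central, one can take $r=h^\vee$.

(b) Let $\Phi$ be of type $E_8$, $F_4$ or $G_2$, and let $\tau$ and $\omega$ be central. There is a complete datum with $r=30$, $9$ or $8$, respectively.

(c) Suppose that $\tau$ generates $\pi_1(G)$ and that no root lies in $2X^*(T)$. For every $\omega$ there is a complete datum.
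\end{pro}

The condition on the roots in (c) only excludes direct factors ${\rm Sp}_{2d}$, $d\ge1$. It holds if $Z$ is connected.\medskip

\pf (a) If $\mu\in W\tau$ and $\mu\ne\tau$, there is a simple root $\alpha$ with $\langle\alpha,\mu\rangle=-1$. Then an active step leads from $\mu+\alpha^\vee\in W\tau$ to $\mu$. So every $\mu\in W\tau$ is reached from $\tau$ by active steps. For $\mu=\tau-\theta^\vee$ this takes $h^\vee-1$ steps. As $\langle-\theta,\mu\rangle=1$, an active step with $s_0$ leads back to $\tau$. To this closed path we append a path from $\tau$ to $\omega\tau$.

(b) We may assume $\tau=0$. Let $s'$ be the neighbour of $s_0$ in the affine diagram, let $s''$ be the other neighbour of $s'$, and let $\alpha'$, $\alpha''$ be their roots. In types $E_8$ and $F_4$ both roots are long, $a_{s'}=2$ and $a_{s''}=3$. The coroot $\mu$ of a long root satisfies $|\langle\alpha,\mu\rangle|\le1$ unless $\mu=\pm\alpha^\vee$. Arguing as in (a), we find an active path from $\theta^\vee$ to $\alpha''^\vee$ using only simple roots. Its first step uses $s'$, since all other simple roots are orthogonal to $\theta$. The rest of it fits into the closed path
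$$0\stackrel{s'}{\longrightarrow}-\alpha'^\vee\stackrel{s_0}{\longrightarrow}\theta^\vee-\alpha'^\vee\longrightarrow\cdots\longrightarrow\alpha''^\vee\stackrel{s''}{\longrightarrow}0$$
of length $h^\vee$. Only the first and the last step are inactive, and $s'$, $s''$ occur more than once. So the datum is complete.

In type $G_2$ we record $\mu$ by its pairings with $(-\theta,\alpha',\alpha'')$. The steps $s_0$, $s'$, $s''$ subtract $(2,-1,0)$, $(-1,2,-1)$, $(0,-3,2)$. The word $s',s_0,s'',s',s_0,s',s'',s'$ gives a closed path from $0$, and its steps $2,3,6,7$ are active.

(c) We have $\langle\alpha_s,Q^\vee\rangle\supset2\ZZ$, and $\alpha_s$ takes an odd value on $X_*=Q^\vee+\ZZ\tau$. Hence $\tau+Q^\vee$ contains some $\mu_s$ with $\langle\alpha_s,\mu_s\rangle=1$. The $-\alpha_s^\vee$ generate $Q^\vee$ as a monoid. So there is a path from $\tau$ to $\omega\tau$ which visits every $\mu_s$ and leaves it by the step $s$.\epf

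\subsection{The functor $D$}

For $0\le a\le q-1$ with $p$-adic digits $a_i$ put $c_a=\prod_i(a_i!)^{-1}\in k^\times$. Given a datum $\dd$, put
$$P_j=\sum_{a=0}^{q-1}c_at^a\epsilon_{s_j,a},\qquad R_j=\left\{\begin{array}{ll}R_{\dot s_j}&\mbox{ if $j$ is active,}\\0&\mbox{ otherwise,}\end{array}\right.\qquad A_j=P_j+R_j.$$
We regard a cocharacter $\mu$ as the type $x\mapsto T_{\mu(x)}$.

\begin{lem}\label{loop} $A_j$ is a link of length $1$ from $\tau_{j-1}$ to $\tau_j$, and
$$A_\dd=T_\omega^{-1}(A_r\star\cdots\star A_1)$$
is a loop of length $r$ at $\tau$. The element $A_\dd(0)$ acts nilpotently on every supersingular $\HH_\dd$-module.
\end{lem}

\pf By (\ref{rel}) we have $R_jP_j^{-1}R_j=0$, hence
\begin{gather}A_j^{-1}=P_j^{-1}-P_j^{-1}R_jP_j^{-1}\in t^{1-q}\HH[t].\label{inv}\end{gather}
For $x\in\Fq^\times$ we have $P_j(xt)=T_{\alpha^\vee_{s_j}(x)}P_j(t)$, and $s_j\tau_j=\tau_{j-1}$ if $j$ is active. Therefore $T_{\tau_j(x)}A_j(xt)=A_j(t)T_{\tau_{j-1}(x)}$. Together with (\ref{lt}) and (\ref{inv}) this gives (\ref{equiv}). By Lemma \ref{comp} and $\tau_r=\omega\tau$ we see that $A_\dd$ is a loop.

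Let $M$ be supersingular. As $k$ is finite, there is an $m\ge1$ such that $\omega^m$ acts trivially on $S$ and $T_\omega^m$ acts trivially on $M$. Since $A_{j+r}=T_\omega A_jT_\omega^{-1}$ we have
\begin{gather}A_\dd^{(m)}=T_\omega^{-m}A^\circ\qquad\mbox{ with }\qquad A^\circ=A_{mr}\star\cdots\star A_1\in\HH^\circ[t].\label{power}\end{gather}
On a character $\chi$ of $\HH^\circ$, the element $A^\circ$ acts by a nonzero multiple of $t^{n(\chi)}$, where $n(\chi)=\sum_{j=1}^{mr}k_{s_j}(\chi)q^{j-1}$. If $\chi$ is supersingular then $n(\chi)>0$. So $A^\circ(0)$ is nilpotent on every supersingular $\HH^\circ$-module, and $A_\dd(0)$ is nilpotent on $M$.\epf

By Proposition \ref{hom} we obtain an exact functor $D_\dd=D_{A_\dd}$ from supersingular $\HH_\dd$-modules to \'etale $(\varphi^r,\Gamma)$-modules. The rank of $D_\dd(M)$ is $\dim_kM$.

\section{Supersingular modules}

\subsection{Full faithfulness}

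\begin{pro}\label{key} Let $\dd$ be complete, let $\omega^m$ act trivially on $S$, and let $A^\circ$ be as in (\ref{power}). The functor $D^\circ=D_{A^\circ}$ from supersingular $\HH^\circ$-modules to \'etale $\varphi^{mr}$-modules is fully faithful.
\end{pro}

\pf Types play no role in the first part of Proposition \ref{hom} (b), which we apply to $A^\circ$. We check the hypotheses of Lemma \ref{dev}. If a nonzero map $g:\chi\to\chi'$ between supersingular characters satisfies $A^\circ[g]=g$, then $n(\chi)=n(\chi')$. Comparing $q$-adic digits gives $\chi=\chi'$. So $D^\circ$ is bijective on $\Hom$ for simple objects.

Now let $0\to\chi'\to M\to\chi\to0$ be an extension of supersingular characters which is split by $D^\circ$. We must show that it splits. By Proposition \ref{hom} and Lemma \ref{comp} there are $k$-linear maps $g_j:\chi\to M$, indexed by $j\in\ZZ/mr$, with $A_j[g_j]=g_{j-1}$ for $1\le j\le mr$. Here $g_0$ is a section of $M\to\chi$, hence so are all the $g_j$. Put $m_j=g_j(1)$.

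{\it Step 1: a single link.} Fix $j$ and put $s=s_j$, $a=k_s(\chi)$, $a'=k_s(\chi')$. We have $R_j\chi'=0$ and $R_jM\subset\chi'$, and $(1-\epsilon_{s,a})m_j$ lies in $\chi'$. By (\ref{inv}) the value of $A_j^{-1}g_jA_j$ at $1$ is
$$\epsilon_{s,a}m_j+c_ac_{a'}^{-1}t^{a-a'}(1-\epsilon_{s,a})m_j-c_{a'}^{-1}t^{-a'}R_jm_j.$$
This has no pole, and its constant term is $m_{j-1}$. If $R_jm_j\ne0$, then $a>0$ and $a'>0$ by (\ref{rel}). In that case $-a'<\min(0,a-a')$, and the last term is a pole which does not cancel. Hence $R_jM=0$. If $a=a'$ then $\epsilon_{s,a}=1$ on $M$. If $a<a'$ then the middle term must vanish. Thus
\begin{gather}m_{j-1}=\epsilon_{s,a}m_j,\qquad\mbox{ and }\quad m_{j-1}=m_j\quad\mbox{ if }a\le a'.\label{step}\end{gather}
Since $\dd$ is complete, all $R_{\dot s}$ vanish on $M$. So $\HH^\circ$ acts on $M$ through the $\epsilon_{s,a}$.

{\it Step 2: the braid relations.} The $\epsilon_{s,a}$ commute with the group generated by the $T_{\alpha_s^\vee(x)}$, whose order is prime to $p$. If $\chi$ and $\chi'$ differ on this group, its eigenspaces split $M$. So assume that the group acts on $M$ by scalars. Put
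$$S^+=\{s\,|\,k_s(\chi)=q-1,\ k_s(\chi')=0\},\qquad S^-=\{s\,|\,k_s(\chi)=0,\ k_s(\chi')=q-1\}.$$
For $s\notin S^+\cup S^-$ we have $k_s(\chi)=k_s(\chi')$, and the $\epsilon_{s,a}$ act by scalars. For $s\in S^+\cup S^-$ the element $-T_{\dot s}$ acts on $M$ by the rank one idempotent $\eta_s=\epsilon_{s,q-1}$. Its kernel is $\chi'$ if $s\in S^+$, and its image is $\chi'$ if $s\in S^-$.

Let $s\ne s'$ both lie in $S^+$, or both in $S^-$. They do not form a component of type $\tilde A_1$, because $\chi$ is supersingular. So they satisfy a braid relation. It holds for $T_{\dot s}$ and $T_{\dot s'}$ up to a factor $T_h$ with $h\in T_0$ of degree zero, and $T_h$ acts on $M$ by a scalar. A product of idempotents with the same kernel equals its first factor. A product of idempotents with the same image equals its last factor. Hence $\eta_s$ and $\eta_{s'}$ are proportional, and therefore equal.

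It follows that the $\eta_s$ with $s\in S^+$ have a common image $L^+$, and those with $s\in S^-$ have a common kernel $L^-$. Both lines are complementary to $\chi'$. The extension splits if one of $S^+$, $S^-$ is empty, or if $L^+=L^-$.

{\it Step 3: going around the path.} Suppose that $S^+$ and $S^-$ are not empty. In the cyclic word $(s_j)_j$ there are $i<j$ with $s_i\in S^-$ and $s_j\in S^+$, and with no letter of $S^+\cup S^-$ in between. By (\ref{step}) we have $m_{j-1}\in L^+$, then $m_{j-1}=m_i=m_{i-1}$, and $m_{i-1}\in L^-$. So $L^+=L^-$.\epf

\begin{satz}\label{main} Let $\dd$ be a complete datum, and let $M$, $M'$ be supersingular $\HH_\dd$-modules.

(a) The map $\Hom_{\HH_\dd}(M,M')\to\Hom(D_\dd(M),D_\dd(M'))$ is bijective.

(b) $M_1\mapsto D_\dd(M_1)$ is a bijection from the $\HH_\dd$-submodules of $M$ onto the $(\varphi^r,\Gamma)$-submodules of $D_\dd(M)$.

(c) The functor $D_\dd$ is fully faithful on supersingular $\HH$-modules if and only if $\omega$ generates $\pi_1(G)$ and $\tau$ generates $\pi_1(G)/(q-1)\pi_1(G)$. In this case $\HH_\dd=\HH$.
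\end{satz}

\pf Choose $m$ such that $\omega^m$ acts trivially on $S$ and $T_\omega^m$ acts trivially on $M\oplus M'$. By (\ref{power}), the $\varphi^{mr}$-modules underlying $D_\dd(M)$ and $D_\dd(M')$ are $D^\circ(M)$ and $D^\circ(M')$.

(a) By Proposition \ref{key}, any morphism is given by an $\HH^\circ$-linear map $g:M\to M'$. Then $T_\omega gT_\omega^{-1}$ is $\HH^\circ$-linear as well, so it commutes with $A_r\star\cdots\star A_1$. Thus $A_\dd[g]=g$ says that $g$ commutes with $T_\omega$. By Proposition \ref{hom} (b) it also commutes with the $T_{\tau(x)}$.

(b) Let $D_1\ne0$ be a $\varphi^{mr}$-submodule of $D^\circ(M)$. By the Jordan-H\"older theorem, a simple submodule of $D_1$ is isomorphic to $D^\circ(\chi)$ for a composition factor $\chi$ of $M$ over $\HH^\circ$. By Proposition \ref{key} its inclusion comes from an embedding $\chi\to M$. Passing to $M/\chi$ and using induction, we get $D_1=M_1((t))$ for an $\HH^\circ$-submodule $M_1$. If $D_1$ is stable under $\varphi^r_D$ and $\Gamma$, then $M_1$ is stable under $T_\omega$ and the $T_{\tau(x)}$.

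(c) The algebra $\HH_\dd$ is the sum of the homogeneous parts of $\HH$ with degrees in the subgroup $\Lambda_\dd$ generated by $\deg\omega$ and $\tau\otimes\Fq^\times$. The stated conditions clearly imply $\Lambda_\dd=\Lambda$. Conversely, suppose $\Lambda_\dd=\Lambda$. Then $\omega$ generates $\pi_1(G)$. If this group is finite, its order kills $\Lambda$. In either case the powers of $\deg\omega$ meet $\pi_1(G)\otimes\Fq^\times$ trivially, so the latter group equals $\tau\otimes\Fq^\times$.

If $\Lambda_\dd=\Lambda$, we conclude by (a). Otherwise choose a nontrivial finite quotient $\overline\Lambda$ of $\Lambda/\Lambda_\dd$ and a standard supersingular module $M$. (One may take $\lambda=1$, and $k_s=q-1$ for exactly one $s$ in each component.) Let $T_g$ act on $M\otimes k[\overline\Lambda]$ by $T_g\otimes\deg g$. This module is supersingular, and the map $y\mapsto y\otimes1$ from $M$ to it is $\HH_\dd$-linear but not $\HH$-linear. So $D_\dd$ is not full.\epf

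\rem Let $\Phi$ be irreducible and let $\tau$ be as in Proposition \ref{data} (a). A gallery with period $\phi=\tau(\pi)$ gives a complete datum in which $\omega$ and $\tau$ have the same class in $\pi_1(G)$. So $D_\dd$ is fully faithful if and only if $\tau$ generates $\pi_1(G)$, that is, if and only if the irreducible representation of the complex dual group with highest weight $\tau$ is faithful. This can be arranged for ${\rm GL}_n$, ${\rm PGL}_n$, ${\rm GSp}_{2d}$, ${\rm SO}_n$ and ${\rm GSpin}_n$. Shorter periods are often possible. For ${\rm GL}_n$ the data with $r=1$ from \cite{dfun} satisfy (c), which gives another proof that a functor as in \cite{gk3} exists on finite dimensional modules. For adjoint $E_6$ and $E_7$ the data with $r=4$ and $r=9$ from \cite[section 5]{ihg2} satisfy (c). For the simple groups $E_8$, $F_4$, $G_2$ the data of Proposition \ref{data} (b) do.

\begin{kor}\label{galois} Suppose that $\pi_1(G)$ is cyclic and that no root lies in $2X^*(T)$. There is an exact and fully faithful functor $V$ from supersingular $\HH$-modules to representations of ${\rm Gal}(\overline F/F)$ over $k$ which identifies the submodules of $M$ with the subrepresentations of $V(M)$.
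\end{kor}

\pf By Proposition \ref{data} (c) there is a complete datum with $\HH_\dd=\HH$. Form $A'$ from $A=A_\dd$ as in Lemma \ref{induce}, and let $V(M)$ correspond to $\widetilde D_{A'}(M)$. By Lemma \ref{comp}, the relation $g\mapsto A^\circ[g]$ is not affected by inserting powers of $t^{q-1}$ and enlarging lengths. So Proposition \ref{key} and Theorem \ref{main} hold for $A'$ as well, and $V$ is fully faithful by Lemma \ref{induce}. The composition factors of $D_{A'}(M)$ are of the form $D_{A'}(M_1)$. By Lemma \ref{induce} again, two different summands $(\varphi^i)^*D_{A'}(M)$ have no composition factor in common. A submodule of $\widetilde D_{A'}(M)$ is therefore the sum of its intersections with the summands. So it is induced from a submodule of $D_{A'}(M)$.\epf

\subsection{Symmetric $(\varphi^r,\Gamma)$-modules}

Let $\Phi$ be irreducible. Let $z=\zeta(\pi)$, where $\zeta$ is a primitive element of $X_*(Z)$, or $\zeta=0$ if $\dim Z=0$. Let $\dd$ be a datum with $\omega=z$, not necessarily complete. For every $\tau$ there is one with $r=h^\vee$, and this is the least possible value. The lengths $d+1$, $2d-1$, $d+1$, $2d-2$, $12$, $18$ found in \cite{ihg2} for $A_d$, $B_d$, $C_d$, $D_d$, $E_6$, $E_7$ are the dual Coxeter numbers.

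For $0<n<q^r-1$ divisible by $q-1$, for $\sigma\in\ZZ/(q-1)$ and $\xi\in k^\times$, let $D(n,\sigma,\xi)$ be the module of rank one given by the loop $\xi t^n$ over $H=k$ at the type $x\mapsto x^\sigma$. Different triples give nonisomorphic modules, by Proposition \ref{hom} applied to $H=k\times k$.

\df Let ${\mathfrak S}$ be the set of triples ${\mathfrak s}=(k_\bullet,\sigma,b)$ with $k_\bullet\in[0,q-1]^S$ neither identically $0$ nor identically $q-1$, with $\sigma\in\ZZ/(q-1)$ and $b\in k^\times$ (where $b=1$ if $z=1$), such that for all integers $l$, $l_s$
\begin{gather}l\tau+\sum_sl_s\alpha_s^\vee\in(q-1)X_*\quad\mbox{ implies }\quad l\sigma+\sum_sl_sk_s=0\mbox{ in }\ZZ/(q-1).\label{cong}\end{gather}
For $u\in W_\Omega$ write $u^{-1}\tau-\tau=\sum_sl_s(u)\alpha_s^\vee$ and put
\begin{gather}u{\mathfrak s}=\Big((k_{u^{-1}su})_s,\ \sigma+\sum_sl_s(u)k_s,\ b\Big),\notag\\
D({\mathfrak s})=D\Big(\sum_{j=1}^rk_{s_j}q^{j-1},\ \sigma,\ b^{-1}\prod_{j=1}^rc_{k_{s_j}}\Big).\notag\end{gather}
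An \'etale $(\varphi^r,\Gamma)$-module is {\it symmetric} if it is isomorphic to $\bigoplus_{u\in W_\Omega}D(u{\mathfrak s})$ for some ${\mathfrak s}\in{\mathfrak S}$. Two standard supersingular modules lie in the same {\it packet} if they are isomorphic over $\HH_\dd$.

\begin{satz}\label{symm} The functor $D_\dd$ induces a bijection between

(a) the set of packets of standard supersingular $\HH$-modules, and

(b) the set of isomorphism classes of symmetric \'etale $(\varphi^r,\Gamma)$-modules.

If $\dim Z\le1$ and $\tau$ generates $\pi_1(G)/(q-1)\pi_1(G)$, each packet is a single isomorphism class.
\end{satz}

\pf To a supersingular character $\chi$ of $\HH'_{\rm aff}$ attach ${\mathfrak s}(\chi)=(k_\bullet(\chi),\sigma,\chi(T_z))$, where $\chi(T_{\tau(x)})=x^\sigma$. Condition (\ref{cong}) says that $\tau\mapsto\sigma$, $\alpha_s^\vee\mapsto k_s$ defines a homomorphism from a subgroup of $X_*/(q-1)$ to $\ZZ/(q-1)$. Every such homomorphism extends to $X_*/(q-1)$. By subsection \ref{hecke}, the triples ${\mathfrak s}(\chi)$ are therefore exactly the elements of ${\mathfrak S}$. The definitions give ${\mathfrak s}(\chi^u)=u{\mathfrak s}(\chi)$ and $D_\dd(\chi)=D({\mathfrak s}(\chi))$. Since $\HH_\dd\subset\HH'_{\rm aff}$, we get $D_\dd(M[\chi])=\bigoplus_uD(u{\mathfrak s}(\chi))$.

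As every $s$ occurs among the $s_j$, the module $D({\mathfrak s})$ determines ${\mathfrak s}$. Also ${\mathfrak s}(\chi)$ is equivalent to the restriction of $\chi$ to $\HH_\dd$. So both sets are in bijection with ${\mathfrak S}/W_\Omega$. Under the last hypothesis $\HH_\dd=\HH'_{\rm aff}$, and conjugate characters induce isomorphic modules.\epf

\rem For $F=\Qp$ and types $A$ and $C$ this is the bijection of \cite{ihg2}, up to duality and the normalization of $\xi$. For odd $p$ the statements in types $B$ and $D$ (Corollaries 4.11 and 4.16 of the arXiv version) need the following changes. For ${\rm SO}_{2d+1}$ the cocharacter $\tau$ generates $\pi_1(G)=\ZZ/2$, so the functor separates all standard supersingular modules. On the other hand $2\tau=\alpha_1^\vee-\alpha_0^\vee$ in the numbering of \cite{ihg2}, so (\ref{cong}) imposes $2\sigma=k_1-k_0$, which is not part of $B$-symmetry as defined there. For ${\rm GSO}_{2d}$ we have $X_*/(Q^\vee+\ZZ\tau)\cong\ZZ/2$. Twisting $\lambda$ by the corresponding quadratic character does not change ${\mathfrak s}(\chi)$, so here packets are needed.

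\subsection{The case $F=\Qp$}

Let $F=\Qp$ and $\pi=p$, and let $\Phi$ be irreducible. Let ${\mathfrak o}$ be the ring of integers of a finite extension of $\Qp$ with residue field $k$. A module of finite ${\mathfrak o}$-length over the pro-$p$ Iwahori-Hecke ${\mathfrak o}$-algebra is called supersingular if its composition factors are. Let $(C^{(\bullet)},\phi,\tau)$ be as in \cite{ihg2}, with associated datum $\dd$ as in subsection \ref{paths}. The functor $M\mapsto{\bf D}(\Theta_*{\mathcal V}_M)$ of \cite{dfun} is contravariant, ${\mathfrak o}$-linear and exact on modules of finite length.

Let $\nu$ be the generator $\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ of ${\mathfrak N}_0\cong\ZZ_p$. The isomorphism of the Lubin-Tate group with $\widehat{\mathbb G}_m$ identifies $k[[{\mathfrak N}_0]]$ with $k[[t]]$, compatibly with $\varphi$ and $\Gamma$. Since the Lubin-Tate logarithm is $t$ modulo $t^p$, we have
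\begin{gather}\nu^c=\sum_{i=0}^{p-1}\frac{c^it^i}{i!}\quad\mbox{ in }k[t]/(t^p),\qquad c\in{\mathbb F}_p.\label{exp}\end{gather}
For an $\HH$-module $M$ put $\Delta=H_0(\overline{\mathfrak X}_+,\Theta_*{\mathcal V}_M)$. We use the following properties of the construction in \cite{dfun}; see also \cite[section 3.2 and Lemmas 4.3, 4.4]{ihg2}.

(i) $\Delta$ is a $k[[t]]$-module with commuting semilinear actions of $\varphi^r$ and $\Gamma$. We have ${\bf D}(\Theta_*{\mathcal V}_M)=\Delta^*\otimes_{k[[t]]}k((t))$, and its operator $\psi^r$ extends the transpose of $\varphi^r$.

(ii) The value of ${\mathcal V}_M$ at $C^{(j)}$ is $w_jM$. The resulting maps $i_j:M\to\Delta$ are injective, and their images generate $\Delta$ over $k[[t]]$. We have $ti_0=0$, $\gamma i_0=i_0T_{\tau(\gamma)}$ and $\varphi^ri_j=i_{j+r}T_\omega$.

(iii) The value at $C^{(j-1)}\cap C^{(j)}$ is $w_{j-1}V_j$. Here $V_j$ is a representation of ${\rm SL}_2({\mathbb F}_p)$, acting through a homomorphism $\iota$ as in subsection \ref{hecke}, whose Hecke module of $\nu$-invariants is $M$. The element $\nu^{p^{j-1}}$ acts on $w_{j-1}V_j$ as $\nu$ acts on $V_j$. This normalizes $\iota$, and we take $\dot s_j$ to be the corresponding admissible lift.

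\begin{satz}\label{geom} (a) For supersingular $\HH$-modules $M$, the module ${\bf D}(\Theta_*{\mathcal V}_M)$ is naturally isomorphic to the Tate dual of $D_\dd(M)$.

(b) The functor $M\mapsto{\bf D}(\Theta_*{\mathcal V}_M)$ is fully faithful on supersingular modules of finite ${\mathfrak o}$-length if and only if $\phi$ generates $\pi_1(G)$ and $\tau$ generates $\pi_1(G)/(p-1)\pi_1(G)$.
\end{satz}

\pf (a) We first compute in $V_j$, writing $s=s_j$ and $\dot s=\dot s_j$. Let $y\in M$ satisfy $\alpha_s^\vee(x)y=x^ay$ with $0\le a\le p-2$. We have $T_{\dot s}y=\sum_{b\in{\mathbb F}_p}\nu^b\dot sy$, and $\dot s\nu^b\dot s=\nu^{-1/b}\dot s\,\alpha_s^\vee(b)\nu^{-1/b}$ for $b\ne0$. Hence
$$\dot sT_{\dot s^{-1}}y=(-1)^a\dot sT_{\dot s}y=y+\sum_{c\ne0}c^{-a}\nu^c\dot sy.$$
By (\ref{exp}), the sum $-\sum_{c\ne0}c^{-a}\nu^c$ equals $t^a/a!$ if $a>0$, and $1+t^{p-1}/(p-1)!$ if $a=0$. Moreover $\sum_b\nu^b=t^{p-1}$, so that $t^{p-1}\dot s\epsilon_{s,0}y=T_{\dot s}\epsilon_{s,0}y=0$. In both cases we obtain
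$$y=\sum_{i=0}^{p-1}\frac{t^i}{i!}\,\dot s\,\epsilon_{s,i}y+\dot sR_{\dot s}y.$$
Extend the $i_j$ to $M[[t]]$ by linearity. By (iii) the last formula says $i_{j-1}=i_j\circ\varphi^{j-1}(A_j)$. Write $A=A_\dd$, and let $J_n$ be the $k[[t]]$-linear extension of $\varphi^{nr}i_0$. By (ii) we get $J_0=J_1\circ A$, and applying $\varphi^{nr}$ gives $J_n=J_{n+1}\circ\varphi^{nr}(A)$. So the maps $J_n\circ A^{(n)}$ on the lattices $(A^{(n)})^{-1}M[[t]]$ are compatible. These lattices exhaust $M((t))$, because $A(0)$ is nilpotent on $M$. We obtain a $k[[t]]$-linear map
$$J:D_\dd(M)/tM[[t]]\longrightarrow\Delta.$$
It is surjective by (ii). It is injective because it is injective on the kernel $M$ of $t$. It commutes with $\varphi^r$ because $A^{(n+1)}=\varphi^r(A^{(n)})A$. It commutes with $\Gamma$ because it does so on $M$, which generates the source over $k[[t]][\varphi^r]$.

The residue pairing between an \'etale $(\varphi^r,\Gamma)$-module and its Tate dual is perfect and $\Gamma$-invariant, and it makes $\psi^r$ adjoint to $\varphi^r$ (see \cite[I.2]{col}). So $J$ identifies $\Delta^*$ with a lattice in the Tate dual of $D_\dd(M)$, compatibly with $\psi^r$ and $\Gamma$. Since $\psi^r$ determines $\varphi^r$, assertion (a) follows from (i).

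(b) The elements $\phi$ and $\omega$ have the same class in $\pi_1(G)$. By (a) and Theorem \ref{main}, the condition is equivalent to full faithfulness on supersingular modules over $k$. Suppose it holds; we apply Lemma \ref{dev}. The functor is exact and kills no simple supersingular module, so it is faithful. Let $M$ be an extension of two simple supersingular modules whose image splits. A uniformizer of ${\mathfrak o}$ kills the image of $M$, hence it kills $M$. So $M$ is a module over $k$, and the extension splits.\epf

\section{Arbitrary modules}

For the trivial character all $k_s$ vanish. The relations $i_{j-1}=i_j\circ\varphi^{j-1}(A_j)$ above, which hold for every module, then give $\Delta=M$ and ${\bf D}(\Theta_*{\mathcal V}_M)=0$. To treat all modules we lengthen the loop $A_\dd$. We write ${\bf 1}$ for the trivial type.

\begin{lem}\label{tests} Let $H$ be a $k$-algebra.

(a) For every type $\mu$ there are links from $\mu$ to ${\bf 1}$ and from ${\bf 1}$ to $\mu$ with coefficients in the algebra generated by the values of $\mu$.

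(b) For an idempotent $e\in H$, the element $B_e=1-e+t^{q-1}e$ is a loop at ${\bf 1}$. If $B_e[g]=g'$ then $g'=ege+(1-e)g(1-e)$.

(c) For a nilpotent $x\in H$ there is a loop $B_x$ at ${\bf 1}$, with coefficients in $k[x]$, such that $B_x[g]=g'$ implies $g'=g$ and $gx=xg$.
\end{lem}

\pf (a) Write $\mu(x)=\sum_{a=0}^{q-2}x^ae_a$ with orthogonal idempotents $e_a$, and take $\sum_at^ae_a$ and $\sum_at^{q-1-a}e_a$. Assertion (b) is immediate.

(c) Let $x^n=0$ with $n\ge2$. In the appendix we construct
$$E(X)=1+yX+\cdots\in\Fq((t))[X]/(X^n)$$
such that $y$ has a pole and $\gamma(E)/E\equiv1$ for all $\gamma\in\Gamma$. For large $c$ divisible by $q-1$, the element $B_x=t^cE(x)$ is a loop at ${\bf 1}$ of some length. Let $x_l$ and $x_r$ be left and right multiplication by $x$ on $\Hom_k(M,M')$. Then
$$B_x^{-1}gB_x=E(x_l)^{-1}E(x_r)g=g+(y+\rho(x_l,x_r))(x_r-x_l)g,$$
where $\rho$ is a polynomial over $\Fq((t))$ without constant term. Let $t^{-a}$ with $a>0$ occur in $y$. The coefficient of $t^{-a}$ in $y+\rho(x_l,x_r)$ is an invertible operator, since $x_l$ and $x_r$ commute and are nilpotent. So the absence of poles forces $(x_r-x_l)g=0$.\epf

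\begin{pro}\label{force} Let $H$ be generated by finitely many idempotents and nilpotent elements, and let $\mu$ be a type. There is a loop $B$ at $\mu$ with $B(0)=0$ such that $B[g]=g'$ implies that $g'$ is $H$-linear.
\end{pro}

\pf By Lemma \ref{comp}, evaluating a $\star$-product on $g$ amounts to passing $g$ through its factors from left to right. An $H$-linear map passes through every link unchanged. By Lemma \ref{tests} (a) we may therefore assume $\mu={\bf 1}$. A scalar factor $t^{q-1}$ achieves $B(0)=0$.

Let $e_1,\ldots,e_l$ be the idempotent generators. Suppose that we have a loop whose output $g$ always commutes with $e_1,\ldots,e_{i-1}$. Put $e=e_i$. We append the loops $B_x$ for the square zero elements $x=ee_j(1-e)$ and $x=(1-e)e_je$, for all $j<i$. They leave $g$ unchanged and force it to commute with these elements. Now $e$ defines a $\ZZ$-grading on every $H$-module, with $eM$ in degree $1$ and $(1-e)M$ in degree $0$, and we have shown that $g$ commutes with all homogeneous components of $e_j$. Hence so does the degree zero component of $g$. By Lemma \ref{tests} (b), appending $B_e$ replaces $g$ by this component, which commutes with $e_1,\ldots,e_i$. After treating $e_l$ we append the loops $B_x$ for the nilpotent generators.\epf

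\begin{satz}\label{all} The following are equivalent.

(a) $\dim Z\le1$.

(b) There are an integer $r\ge1$ and a finite field $k_0$ such that, for every finite $k\supset k_0$, there is an exact and fully faithful functor $D$ from the category of all finite dimensional $\HH$-modules to \'etale $(\varphi^r,\Gamma)$-modules with ${\rm rank}\,D(M)=\dim_kM$.

If they hold, and $\dd$ is a datum of length $r_0$ whose $\omega$ generates $\pi_1(G)$ modulo torsion, one can take $D=D_{A^\sharp}$ with $A^\sharp=T_\omega^{-1}(B\star A_{r_0}\star\cdots\star A_1)$ for a suitable loop $B$.
\end{satz}

\pf Assume (a). Then $\pi_1(G)$ has rank at most one. A datum as stated exists: take $\tau=0$ and a closed path in which all $s\in S$ occur. Let $H\subset\HH$ be spanned by the $T_g$ such that $g$ has torsion class in $\pi_1(G)$. It is normalized by $T_\omega$, and together with $T_\omega^{\pm1}$ it generates $\HH$. It is generated by the $T_{\dot s}$ and a finite group of units $T_u$, and all these elements are algebraic over $\Fq$. By the Jordan decomposition, over a suitable finite field $k_0$ the algebra $H$ is generated by finitely many idempotents and nilpotent elements.

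Let $B$ be a loop over $H$ at $\tau_{r_0}$ as in Proposition \ref{force}, defined over $k_0$. Then $A^\sharp$ is a loop at $\tau$ with $A^\sharp(0)=0$, so Proposition \ref{hom} applies to all modules. Suppose $A^\sharp[g]=g$. Put $g_1=T_\omega gT_\omega^{-1}$. Then $B[g_1]$ is $H$-linear, so it passes unchanged through $A_{r_0},\ldots,A_1$ and equals $g$. Thus $g$ is $H$-linear, hence so is $g_1$, hence $g_1=B[g_1]=g$. So $g$ is $\HH$-linear, and $D_{A^\sharp}$ is fully faithful.

Assume (b). Twisting the trivial character of $\HH$ by the characters of $\pi_1(G)$ gives at least $(|k|-1)^{\dim Z}$ modules of dimension one. An \'etale $\varphi^r$-module of rank one has a basis on which $\varphi^r$ acts by $\xi t^n$, with $\xi\in k^\times$ and $0\le n<q^r-1$. Its automorphism group is $k^\times$. Two compatible $\Gamma$-actions therefore differ by one of the $q-1$ continuous characters $\Gamma\to k^\times$. Hence
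$$(|k|-1)^{\dim Z}\le(q^r-1)(q-1)(|k|-1)$$
for all $k\supset k_0$, which forces $\dim Z\le1$.\epf

\rem By Lemma \ref{induce}, the theorem also yields an exact and fully faithful functor from all $\HH$-modules to representations of ${\rm Gal}(\overline F/F)$. The restriction on $Z$ comes only from preserving the rank. For any finitely generated $k$-algebra $H$, the matrix algebra $M_2(H)$ satisfies the hypothesis of Proposition \ref{force}. Applying that proposition to the modules $M\oplus M$ gives a fully faithful functor which doubles the rank, in particular for every $G$.

\section{Appendix}

{\bf Construction of the series $E(X)$ in the proof of Lemma \ref{tests}.}\\
For $n=2$ one may take $E=1+(t^{1-q}-t^{q(1-q)})X$, by (\ref{lt}). For general $n$ we use the completed perfection ${\mathbb K}$ of $\Fq((t))$, with ring of integers ${\mathbb K}^+$. It is, $\Gamma$-equivariantly, the tilt of the completion $\widehat F_\infty$ of the Lubin-Tate extension of $F$, see \cite[section 1.4]{sch}. Here $W(\cdot)$ denotes the $p$-typical Witt vectors. Fontaine's map $W({\mathbb K}^+)\to{\mathcal O}_{\widehat F_\infty}$ is $\Gamma$-equivariant. Its kernel is generated by an element $\xi=[\xi_0]+p\xi'$, where $\xi'$ is a unit and $\xi_0$ is a nonzero nonunit, see \cite[Lemma 3.10, Remark 3.11]{bms}.

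Put $U=\xi/[\xi_0]\in1+pW({\mathbb K})$. For $\gamma\in\Gamma$ we have $\gamma(\xi)=w\xi$ with a unit $w\in W({\mathbb K}^+)$. If $w_0$ denotes its reduction modulo $p$, then $\gamma(U)/U=w/[w_0]\in1+pW({\mathbb K}^+)$. Hence
$$Y=p^{-1}\log U\in W({\mathbb K})\qquad\mbox{ satisfies }\qquad\gamma(Y)-Y\in W({\mathbb K}^+).$$
Let $\eta\notin{\mathbb K}^+$ be the reduction of $\xi'/[\xi_0]$ modulo $p$. The reduction $Y_0$ of $Y$ is $\eta$ if $p>2$, and $\eta+\eta^2$ if $p=2$. So $Y_0\notin{\mathbb K}^+$.

For ${\mathbb F}_p$-algebras $R$, the Artin-Hasse exponential gives a functorial homomorphism
$$W(R)\longrightarrow1+XR[[X]],\qquad(Y_0,Y_1,\ldots)\mapsto\prod_{i\ge0}{\rm AH}(Y_iX^{p^i})=1+Y_0X+\cdots.$$
Let $E_1$ be the image of $Y$ modulo $X^n$. All $\gamma(E_1)/E_1$ have coefficients in ${\mathbb K}^+$, while the coefficient of $X$ in $E_1$ is not in ${\mathbb K}^+$. Both properties are preserved if $E_1$ is multiplied by an element of $1+X{\mathbb K}^+[X]$, and if its coefficients are raised to the $q$-th power. The perfection of $\Fq((t))$ is dense in ${\mathbb K}$. By approximating the finitely many coefficients and then applying a power of Frobenius, we obtain $E_2=1+y_2X+\cdots$ with the same two properties and with coefficients in $\Fq((t))$.

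Finally put $E=E_2/\varphi(E_2)$. With $C_\gamma=\gamma(E_2)/E_2\in1+X\Fq[[t]][X]$ we have $\gamma(E)/E=C_\gamma/\varphi(C_\gamma)\equiv1$. The coefficient of $X$ in $E$ is $y_2-y_2^q$, which has a pole.\hfill$\Box$

\end{document}
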